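\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\title[Spectrality under the remainder bounded condition]{A short proof of
spectrality for infinite convolutions under the remainder bounded condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miao and Zhao proved that a sequence of admissible pairs satisfying the
remainder bounded condition (RBC) generates a spectral measure, provided that
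some subsequence satisfies the partial concentration condition (PCC) or
consists of general consecutive sets.

First, we give a short self-contained proof of this theorem. It uses the
Borel--Cantelli lemma, Bessel's inequality and a cosine estimate, and it yields
an explicit spectrum. Next, we show by an averaging argument that RBC alone is
sufficient, which also settles a case left open by An, Fu and Lai. Finally, we
remove PCC from the theorem of Miao and Zhao in which RBC is assumed only along
a subsequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and admissible pairs}
Write $e_\lambda(x)=e^{-2\pi i\lambda x}$. A set $\Lambda\subseteq\R$ is a
\emph{spectrum} of a Borel probability measure $\mu$ on $\R$ if
$\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$, and
$\mu$ is \emph{spectral} if it has a spectrum. The subject began with Fuglede's
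work \cite{Fug} on Lebesgue measure and tilings. The first singular non-atomic
examples are due to Jorgensen and Pedersen \cite{JP}.

Such examples are built from finite data. Let $N\ge2$ be an integer and let
$B,L\subseteq\Z$ be finite with $\#B=\#L\ge2$. If the matrix
\[
 \Big[\frac{1}{\sqrt{\#B}}\,e^{-2\pi i b\ell/N}\Big]_{b\in B,\ \ell\in L}
\]
is unitary, then $(N,B,L)$ is a \emph{Hadamard triple} and $(N,B)$ is an
\emph{admissible pair}. {\L}aba and Wang \cite{LW} proved that the equally
weighted self-similar measure of an admissible pair is spectral. Dutkay,
Haussermann and Lai \cite{DHL} proved the corresponding result in every
dimension.

\subsection{Infinite convolutions}
Let $\{(N_n,B_n)\}_{n=1}^\infty$ be admissible pairs. Put $P_0=1$ and
$P_n=N_1\cdots N_n$, and let $\delta_A$ be the uniform probability measure on a
finite set $A$. If the measures
$\mu_n=\delta_{P_1^{-1}B_1}*\cdots*\delta_{P_n^{-1}B_n}$ converge weakly to a
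probability measure, we say that the \emph{infinite convolution}
\begin{equation}\label{mu}
 \mu=\delta_{P_1^{-1}B_1}*\delta_{P_2^{-1}B_2}*\cdots
\end{equation}
exists. Its rescaled tails are
\[
 \nu_{>n}=\delta_{N_{n+1}^{-1}B_{n+1}}*
 \delta_{(N_{n+1}N_{n+2})^{-1}B_{n+2}}*\cdots .
\]
The limit may fail to exist, and it may exist without being spectral
\cite[Examples 6.1 and 6.2]{MZ}. The following question goes back to Strichartz
\cite{Str}.

\begin{question}
\emph{Which sequences of admissible pairs generate a spectral measure?}
\end{question}

An, Fu and Lai \cite{AFL} considered digit sets
$B_n\subseteq\{0,\dots,N_n-1\}$. They proved spectrality except when
\begin{equation}\label{extreme}
 \nu_{>n}\to\tfrac12(\delta_0+\delta_1)\ \text{weakly}
 \qquad\text{and}\qquad \#B_n\to\infty .
\end{equation}
In that case they obtained partial results and left the general question open.
Their main tool says that $\mu$ is spectral if a subsequence of the tails is
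\emph{equi-positive}, a condition bounding the Fourier transforms from below up
to integer shifts. Li, Miao and Wang extended this tool to measures without
compact support \cite{LMW1}, and deduced from it a criterion in terms of weak
limits of the tails \cite{LMW2}. Miao and Zhao \cite{MZ} used it to treat digit
sets with a summable proportion of digits outside $\{0,\dots,N_n-1\}$.
Equi-positivity also underlies their later papers \cite{MZ2,MZ3}.

\section{Main results}

Throughout, $\{(N_n,B_n)\}_{n=1}^\infty$ is a sequence of admissible pairs. We
fix Hadamard triples $(N_n,B_n,L_n)$, and translate $L_n$ so that $0\in L_n$.
Put
\[
 \ep_n=\frac{\#(B_n\setminus[0,N_n-1])}{\#B_n}.
\]
We use the terminology of \cite{MZ}. The \emph{remainder bounded condition}
(RBC) is $\sum_n\ep_n<\infty$. The set $B_n$ is a \emph{general consecutive
set} if $B_n\equiv\{0,1,\dots,\#B_n-1\}\pmod{N_n}$. The subsequence indexed by
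an infinite set $S\subseteq\N$ satisfies the \emph{partial concentration
condition} (PCC) if, for some $l\in(0,1)$, one of the following holds.
\begin{enumerate}
\item[(i)] There are intervals $I_n\subseteq[0,N_n-1]$ of length less than
$lN_n$ such that $\sum_{n\in S}\#(B_n\setminus I_n)/\#B_n<\infty$.
\item[(ii)] There is $c>0$ such that, for each $n\in S$, at least $c\,\#B_n$
elements of $B_n$ lie in $[\frac l2N_n,(1-\frac l2)N_n]$.
\end{enumerate}

Our main purpose is to give a simple proof of \cite[Theorems 2.2 and 2.5]{MZ}.
We state the two results together and add a description of a spectrum.

\begin{theorem}\label{main}
Suppose that $\{(N_n,B_n)\}_{n=1}^\infty$ satisfies RBC, and that some
subsequence satisfies PCC or consists of general consecutive sets. Then the
infinite convolution \eqref{mu} exists and is spectral.

More precisely, let $\Lambda_0=\{0\}$, and obtain $\Lambda_n$ by reducing
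$\Lambda_{n-1}+P_{n-1}L_n$ modulo $P_n$ into $[-P_n/2,P_n/2)$. Then
$\bigcup_n\Lambda_n$ is a spectrum of $\mu$.
\end{theorem}

The proof in \cite{MZ} invokes the three series theorem and the equi-positivity
theorem, and estimates an infinite product factor by factor on an interval
slightly larger than $[-\frac12,\frac12]$. The equi-positivity theorem in turn
needs an inductive selection of frequencies and the Jorgensen--Pedersen
criterion. Our proof of Theorem \ref{main} needs none of these. We regard the
digits as independent random variables. A whole tail then lies in $[0,1]$ with
probability close to $1$, so a single cosine bounds its Fourier transform from
below. Centring the frequencies confines the estimates to $[-\frac12,\frac12]$,
and Bessel's inequality gives completeness.

One further idea, averaging over the translates of $L_n$, removes the
hypothesis on the subsequence. The spectrum is then less explicit.

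\begin{theorem}\label{rbc}
If $\{(N_n,B_n)\}_{n=1}^\infty$ satisfies RBC, then $\mu$ exists and has a
spectrum in $\Z$.
\end{theorem}

In particular, $\mu$ is spectral whenever $B_n\subseteq\{0,\dots,N_n-1\}$ for
all $n$. This includes the case \eqref{extreme}, which to our knowledge had
remained open.

Finally, a family of pairs satisfies the \emph{digit bounded condition} (DBC)
if $\#B_n$ and $N_n^{-1}\max_{b\in B_n}|b|$ are bounded on it. The next result
contains \cite[Theorem 2.6 and Corollary 2.7]{MZ}, where the subsequence must
also satisfy PCC or consist of general consecutive sets.

\begin{theorem}\label{mixed}
Let $S\subseteq\N$ be infinite. Suppose that $\sum_{n\in S}\ep_n<\infty$ and
that $\{(N_n,B_n)\}_{n\notin S}$ satisfies DBC. Then $\mu$ exists and has a
spectrum in $\Z$.
\end{theorem}

The whole proof of Theorem \ref{main} consists of Section \ref{sec3} and
Subsection \ref{sec41}. We prove Theorem \ref{rbc} in Subsection \ref{sec42}
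and Theorem \ref{mixed} in Section \ref{sec5}, and give two examples in Section
\ref{sec6}. No result from the cited papers is used in the proofs.

\section{Existence of infinite convolutions and a completeness
lemma}\label{sec3}

\subsection{Existence of infinite convolutions}
We write $\hat\nu(t)=\int e_t\,d\nu$ and $M_B=\hat\delta_B$. Give
$\Omega=\prod_nB_n$ the product $\PP$ of the uniform measures, and denote the
coordinates by $b_1,b_2,\dots$. Then $X_n=\sum_{j\le n}b_j/P_j$ has law
$\mu_n$.

Under the hypotheses of each of our theorems, there is $C\ge1$ with
$\sum_n\PP(|b_n|>CN_n)<\infty$; under RBC we may take $C=1$. As in \cite{MZ2},
we use the Borel--Cantelli lemma. Almost surely
$|b_n|/P_n\le C/P_{n-1}\le C2^{1-n}$ for all large $n$, so $X_n$ converges
almost surely to a random variable $X$. Hence $\mu$ exists and is the law of
$X$.

The variable $Y_n=P_n(X-X_n)$ has law $\nu_{>n}$ and is independent of
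$b_1,\dots,b_n$. Since $Y_{n-1}=(b_n+Y_n)/N_n$, we have
\begin{equation}\label{rec}
 \hat\nu_{>n-1}(t)=M_{B_n}(t/N_n)\,\hat\nu_{>n}(t/N_n).
\end{equation}

\subsection{A completeness lemma}
Let $V_n\subseteq L^2(\Omega)$ be the space of functions of $b_1,\dots,b_n$. It
has dimension $\#B_1\cdots\#B_n$, and $\bigcup_nV_n$ is dense in $L^2(\Omega)$.
Call $\Gamma\subseteq\Z$ an \emph{$n$-spectrum} if the functions
$e_\lambda(X_n)$, $\lambda\in\Gamma$, form an orthonormal basis of $V_n$.
Equivalently, $\#\Gamma=\dim V_n$ and $\hat\mu_n(\lambda-\lambda')=0$ for
distinct $\lambda,\lambda'\in\Gamma$. Thus $\{0\}$ is a $0$-spectrum. The
following facts are standard.

\begin{lemma}\label{finite}
{\rm(i)} The elements of an $n$-spectrum $\Gamma$ are distinct modulo $P_n$,
and changing them by multiples of $P_n$ gives another $n$-spectrum. The
functions $e_\lambda(X)$, $\lambda\in\Gamma$, are orthonormal.

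{\rm(ii)} If $\Gamma$ is an $(n-1)$-spectrum and $(N_n,B_n,K_\lambda)$ is a
Hadamard triple for each $\lambda\in\Gamma$, then
$\bigcup_{\lambda\in\Gamma}(\lambda+P_{n-1}K_\lambda)$ is an $n$-spectrum.
\end{lemma}

\begin{proof}
Part (i) holds because $P_nX_n$ is an integer and $\hat\mu$ vanishes wherever
$\hat\mu_n$ does. In (ii), the union is disjoint by (i), so it has the right
cardinality. For distinct elements $\gamma=\lambda+P_{n-1}k$ and
$\gamma'=\lambda'+P_{n-1}k'$,
\[
 \hat\mu_n(\gamma-\gamma')
 =\hat\mu_{n-1}(\lambda-\lambda')\,M_{B_n}\big((\gamma-\gamma')/P_n\big).
\]
The first factor vanishes if $\lambda\ne\lambda'$. Otherwise the second factor
is $M_{B_n}((k-k')/N_n)=0$.
\end{proof}

The idea of deriving completeness from a lower bound on the tails is due to
Strichartz \cite{Str}. The next proof adapts the step function argument of
\cite{DL,DHL}. Working on $\Omega$ makes their no-overlap condition
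unnecessary. Independence of the digits is used in a similar way for a
particular self-affine measure in \cite{NS}.

\begin{lemma}\label{complete}
Let $\Lambda\subseteq\Z$ be such that the functions $e_\gamma(X)$,
$\gamma\in\Lambda$, are orthonormal, and let $\eta>0$. Suppose that for
infinitely many $n$ there is an $n$-spectrum $\Gamma$ with
\begin{equation}\label{mass}
 \sum_{\gamma\in\Lambda\cap(\lambda+P_n\Z)}|\hat\nu_{>n}(\gamma/P_n)|^2\ge\eta
 \qquad\text{for all }\lambda\in\Gamma .
\end{equation}
Then $\Lambda$ is a spectrum of $\mu$.
\end{lemma}

\begin{proof}
Let $g\in L^2(\mu)$ be orthogonal to every $e_\gamma$, $\gamma\in\Lambda$. Put
$f=g(X)$ and let $f_n$ be its orthogonal projection onto $V_n$, so that
$f_n\to f$. For $\gamma\in\lambda+P_n\Z$ we have
$e_\gamma(X)=e_\lambda(X_n)\,e_{\gamma/P_n}(Y_n)$, and independence gives
\[
 |\langle f_n,e_\gamma(X)\rangle|
 =|\langle f_n,e_\lambda(X_n)\rangle|\,|\hat\nu_{>n}(\gamma/P_n)|.
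\]
For $n$ as in the hypothesis, Parseval's identity in $V_n$ and Bessel's
inequality now yield
\[
 \eta\|f_n\|^2\le\sum_{\gamma\in\Lambda}|\langle f_n,e_\gamma(X)\rangle|^2
 =\sum_{\gamma\in\Lambda}|\langle f_n-f,e_\gamma(X)\rangle|^2\le\|f_n-f\|^2 .
\]
Letting $n\to\infty$ gives $\|g\|=\|f\|=0$.
\end{proof}

\section{Infinite convolutions generated by sequences satisfying RBC}

Assume RBC, and put $r_n=\sum_{j>n}\ep_j$, so that $r_n\to0$. With probability
at least $1-r_n$ we have $0\le b_j\le N_j-1$ for all $j>n$, and then
$0\le Y_n\le\sum_{j>n}(N_j-1)P_n/P_j=1$. Rotating and taking real parts, a
device applied to finite sums in \cite[Proposition 4.1]{MZ}, we get
\begin{equation}\label{cos}
 |\hat\nu_{>n}(s)|\ge\E\cos\big(2\pi s(Y_n-\tfrac12)\big)\ge\cos\pi s-2r_n
 \qquad\text{for }|s|\le\tfrac12 .
\end{equation}

\subsection{Partial concentration and general consecutive sets}\label{sec41}

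\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{finite}, each $\Lambda_n$ is an $n$-spectrum. Since $0\in L_n$
and $\Lambda_{n-1}$ already lies in $[-P_n/2,P_n/2)$, we have
$\Lambda_{n-1}\subseteq\Lambda_n$. So the functions $e_\gamma(X)$ with
$\gamma\in\Lambda=\bigcup_n\Lambda_n$ are orthonormal.

We claim that there is $\kappa>0$ such that, for all large $n$ in the given
subsequence,
\begin{equation}\label{mask}
 |M_{B_n}(s)|\ge\kappa\qquad\text{for }|s|\le\frac1{2N_n}.
\end{equation}
Note that $|M_{B_n}(s)|\ge\E\cos(2\pi s(b_n-m))$ for every real $m$.

Under PCC (i), let $m$ be the midpoint of $I_n$. Then the expectation is at
least $\cos\frac{\pi l}2-2\,\PP(b_n\notin I_n)$.

Under PCC (ii), let $m=N_n/2$. The cosine is nonnegative for $b_n\in[0,N_n]$,
and is at least $\sin\frac{\pi l}2$ for
$b_n\in[\frac l2N_n,(1-\frac l2)N_n]$. So the expectation is at least
$c\sin\frac{\pi l}2-\ep_n$.

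If $B_n$ is a general consecutive set with $q\le N_n$ elements, then reduction
modulo $N_n$ moves only $\ep_nq$ of them. Hence, for
$0<|s|\le\frac1{2N_n}$,
\[
 |M_{B_n}(s)|\ge\frac{\sin\pi qs}{q\sin\pi s}-2\ep_n\ge\frac2\pi-2\ep_n .
\]

In each case the subtracted term tends to $0$ along the subsequence, which
proves \eqref{mask}. By \eqref{rec}, \eqref{cos} and $N_n\ge2$, for all large
$n$ in the subsequence,
\[
 |\hat\nu_{>n-1}(t)|\ge\kappa\big(\cos\tfrac\pi4-2r_n\big)\ge\frac\kappa2
 \qquad\text{for }|t|\le\tfrac12 .
\]
This applies to $t=\lambda/P_{n-1}$ for every $\lambda\in\Lambda_{n-1}$. Thus
the single term $\gamma=\lambda$ gives \eqref{mass} at level $n-1$, with
$\Gamma=\Lambda_{n-1}$ and $\eta=\kappa^2/4$. By Lemma \ref{complete},
$\Lambda$ is a spectrum of $\mu$.
\end{proof}

\subsection{Removing the condition on the subsequence}\label{sec42}
Without PCC, $\hat\nu_{>n}(\frac12)$ may tend to $0$, so we use more than one
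term of \eqref{mass}. Define
\[
 W_n(t)=\sup\Big\{\sum_{k\in K}|\hat\nu_{>n-1}(t+k)|^2:
 (N_n,B_n,K)\text{ is a Hadamard triple}\Big\}.
\]
The next two propositions use only Section \ref{sec3}, and not RBC. The
induction in the first follows the proof of the equi-positivity theorem in
\cite{AFL}.

\begin{proposition}\label{criterion}
If $\limsup_n\inf_{t\in\R}W_n(t)>0$, then $\mu$ has a spectrum in $\Z$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ with $\inf W_n>\eta$ for infinitely many $n$. Start with the
$0$-spectrum $\Gamma_0=\{0\}$, and suppose that $\Gamma_j$ is an $m$-spectrum.
For fixed $\lambda$ we have
$\hat\nu_{>n}(\lambda/P_n)=\E\,e_\lambda(X-X_n)\to1$. So we may choose $n>m$
such that $\inf W_n>\eta$ and $|\hat\nu_{>n-1}(\lambda/P_{n-1})|^2>\eta$ for
all $\lambda\in\Gamma_j$.

Using Lemma \ref{finite}(ii) with the sets $L_i\ni0$, extend $\Gamma_j$ to an
$(n-1)$-spectrum $\Gamma$. For each $\lambda\in\Gamma$ choose a Hadamard triple
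$(N_n,B_n,K_\lambda)$ with
\[
 \sum_{k\in K_\lambda}|\hat\nu_{>n-1}(\lambda/P_{n-1}+k)|^2>\eta ,
\]
taking $K_\lambda=L_n$ when $\lambda\in\Gamma_j$. Then
$\Gamma_{j+1}=\bigcup_{\lambda\in\Gamma}(\lambda+P_{n-1}K_\lambda)$ is an
$n$-spectrum containing $\Gamma_j$. The increasing union
$\Lambda=\bigcup_j\Gamma_j$ satisfies \eqref{mass} at each of the levels $n-1$
so chosen, and Lemma \ref{complete} applies.
\end{proof}

Let $T_n(t)$ be the set of the $N_n$ points $s\in[-\frac12,\frac12)$ with
$N_ns\in t+\Z$, and put
\[
 w_n(s)=\frac{\#B_n}{N_n}\,|M_{B_n}(s)|^2 .
\]

\begin{proposition}\label{average}
For all $t\in\R$ and all integers $j\ge1$, with sums over $s\in T_n(t)$,
\begin{gather}
 W_n(t)\ge\sum w_n(s)\,|\hat\nu_{>n}(s)|^2,\label{avg}\\
 \sum w_n(s)=1,\qquad
 \sum w_n(s)\cos2\pi js\ge-\frac j{\#B_n}-2\ep_n.\label{moments}
\end{gather}
\end{proposition}

\begin{proof}
Write $(N,B,L)=(N_n,B_n,L_n)$. For $a=0,\dots,N-1$, reduce $L+a$ modulo $N$ to
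a set $K_a$ with $(t+K_a)/N\subseteq[-\frac12,\frac12)$. Each $(N,B,K_a)$ is a
Hadamard triple. By unitarity, the elements of $L$ are distinct modulo $N$, and
so are those of $B$. Hence each point of $T_n(t)$ lies in $(t+K_a)/N$ for
exactly $\#B$ values of $a$. Averaging over $a$ and using \eqref{rec} gives
\eqref{avg}.

Expanding $|M_B|^2$ gives, for every integer $j\ge0$,
\[
 \sum_{s\in T_n(t)}w_n(s)\,e^{2\pi ijs}
 =\frac1{\#B}\sum_{\substack{b,b'\in B\\ b-b'\equiv j\ (\mathrm{mod}\ N)}}
 e^{-2\pi it(b-b'-j)/N}.
\]
For $j=0$ only the pairs $b=b'$ occur, and the value is $1$. Let $j\ge1$. Terms
with $b-b'=j$ equal $1$, so it suffices to count the other pairs. Either entry
of a pair determines the other, so at most $2\ep_n\#B$ pairs have an entry
outside $[0,N-1]$. Any remaining pair has $b-b'\le j-N$, and therefore
$0\le b\le j-1$. There are at most $j$ such pairs. Taking real parts proves
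\eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rbc}]
By \eqref{cos}, $|\hat\nu_{>n}(s)|^2\ge\cos^2\pi s-4r_n$ for $|s|\le\frac12$.
Since $\#B_n\ge2$, Proposition \ref{average} with $j=1$ gives
\[
 W_n(t)\ge\sum_{s\in T_n(t)}w_n(s)\,\frac{1+\cos2\pi s}2-4r_n
 \ge\frac14-\ep_n-4r_n
\]
for every $t$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Spectral measures with RBC along a subsequence}\label{sec5}

Here \eqref{cos} is no longer available. When $N_n$ is bounded on $S$, the
proof in \cite{MZ} appeals to a theorem of Liu, Lu and Zhou \cite{LLZ}. We
argue directly. The counting in Case (iii) below is a quantitative form of an
argument on periodic zeros from \cite{DHL,LMW2}.

\begin{proof}[Proof of Theorem \ref{mixed}]
We verify the hypothesis of Proposition \ref{criterion}. With $C$ as in Section
\ref{sec3}, we have $\PP(|Y_n|\le2C)\to1$. So there is $\delta\in(0,\frac12)$
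such that $|\hat\nu_{>n}(s)|\ge\frac12$ for $|s|\le\delta$ and all large $n$.

\smallskip
\emph{Case (i): $\#B_n$ is unbounded.} Let $n$ run through a sequence with
$\#B_n\to\infty$. By DBC it eventually lies in $S$, so $\ep_n\to0$ along it.
Choose $J$ so large that the Fej\'er kernel
\[
 F(s)=1+2\sum_{j=1}^{J-1}\Big(1-\frac jJ\Big)\cos2\pi js
 =\frac1J\Big(\frac{\sin\pi Js}{\sin\pi s}\Big)^2
\]
is at most $\frac12$ for $\delta\le|s|\le\frac12$. Since $F\le J$, we have
$F\le\frac12+4J|\hat\nu_{>n}|^2$ on $[-\frac12,\frac12]$ for large $n$.
Proposition \ref{average} gives, uniformly in $t$,
\[
 1-o(1)\le\sum_{s\in T_n(t)}w_n(s)F(s)\le\tfrac12+4JW_n(t),
\]
as required.

\smallskip
From now on, assume that $\#B_n\le q$ for all $n$. A nonzero $\ep_n$ is then at
least $1/q$, so $B_n\subseteq[0,N_n-1]$ for all large $n\in S$. After
increasing $C$, we have $B_n\subseteq[-CN_n,CN_n]$ for all $n$, and every
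$\nu_{>n}$ is supported in $[-2C,2C]$.

\smallskip
\emph{Case (ii): $\#B_n$ is bounded and $N_n$ is unbounded.} By Montel's
theorem, there is a subsequence along which $N_n\to\infty$ and $\hat\nu_{>n}$
converges locally uniformly to an entire function with value $1$ at $0$. Cover
its finitely many zeros in $[-\frac12,\frac12]$ by a finite union $U$ of open
intervals of total length at most $1/(2q)$. There is $\kappa>0$ such that
$|\hat\nu_{>n}|\ge\kappa$ on $[-\frac12,\frac12]\setminus U$ for large $n$ in
the subsequence. The points of $T_n(t)$ are $1/N_n$ apart and $w_n\le q/N_n$,
so those in $U$ have total weight at most $\frac12+O(1/N_n)$. Proposition
\ref{average} gives $W_n(t)\ge\kappa^2(\frac12-o(1))$, uniformly in $t$.

\smallskip
\emph{Case (iii): $N_n$ is bounded.} Now only finitely many different pairs
occur. Put
\[
 G_n(t)=\sup_{k\in\Z}|\hat\nu_{>n}(t+k)|,\qquad G=\inf_{n\ge0}G_n .
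\]
These are $4\pi C$-Lipschitz functions on $\R/\Z$, whose points we represent in
$[-\frac12,\frac12)$. Every integer lies in a translate of $L_n$, so
$W_n\ge G^2$. It therefore suffices to show that the zero set $Z$ of $G$ is
empty.

Clearly $0\notin Z$. Fix $J$ with $2^J\ge4\pi C$. By \eqref{rec},
\[
 |\hat\nu_{>n}(t)|\ge\frac12\prod_{j=1}^J|M_{B_{n+j}}(tP_n/P_{n+j})|
 \qquad\text{for }|t|\le\tfrac12 .
\]
Only finitely many different products occur, each with finitely many zeros in
this interval. So $Z$ is finite. Let $\kappa\in(0,1]$ be a lower bound for the
nonzero values of $G$ and of all the functions $|M_{B_m}|$ on the finite set
$\bigcup_m\bigcup_{t\in Z}T_m(t)$.

Call $s\in T_m(t)$ a \emph{child} of $t$ at step $m$ if $M_{B_m}(s)\ne0$. By
\eqref{rec},
\begin{equation}\label{child}
 G_{m-1}(t)\ge|M_{B_m}(s)|\,G_m(s).
\end{equation}
Distinct points have disjoint sets of children, and every point has a child by
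\eqref{moments}. An only child $s$ has $w_m(s)=1$, so $\#B_m=N_m$ and
$|M_{B_m}(s)|=1$. For large $m\in S$, this forces $B_m=\{0,\dots,N_m-1\}$ and
hence $s=0$.

Suppose that $t_0\in Z$, and fix $n$. Let $A_n=\{t_0\}$, and for $m>n$ let
$A_m$ be the set of children at step $m$ of the points of $A_{m-1}$. Then
$\#A_m$ is nondecreasing, and it increases whenever some point has more than
one child. If all the $A_m$ lay in $Z$, then $\#A_m$ would increase at every
large $m\in S$, because $0\notin Z$. This is impossible, since $Z$ is finite.

So there is a first $m$ with $A_m\not\subseteq Z$, and a chain of successive
children $t_0=s_n,s_{n+1},\dots,s_m$ with $s_m\notin Z$. Since
$\#A_{m-1}\le\#Z$, all but at most $\#Z$ of its steps lead to an only child,
and those steps have $|M_{B_i}(s_i)|=1$. By \eqref{child},
\[
 G_n(t_0)\ge\kappa^{\#Z}G(s_m)\ge\kappa^{\#Z+1}.
\]
This bound does not depend on $n$, contradicting $G(t_0)=0$.
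\end{proof}

\section{Examples}\label{sec6}

The first example shows why the frequencies in Theorem \ref{main} are centred.

\begin{example}
Let $N_n=2$ and $B_n=L_n=\{0,1\}$, so that $\mu$ is Lebesgue measure on
$[0,1]$. The sets $L_1+P_1L_2+\cdots+P_{n-1}L_n$ exhaust only the nonnegative
integers, which do not form a spectrum. The centred sets are
$\Lambda_n=\Z\cap[-2^{n-1},2^{n-1})$, and their union is $\Z$.
\end{example}

The second example is covered by Theorem \ref{rbc} but not by Theorem
\ref{main}.

\begin{example}
Let $N_n=2n^3$, $L_n=n\{0,1,\dots,2n^2-1\}$ and
\[
 B_n=\{1,\dots,n^2-1\}\cup\{N_n-n^2,\dots,N_n-1\}\cup\{P_n\}.
\]
Since $B_n$ is a complete residue system modulo $2n^2$, each $(N_n,B_n,L_n)$ is
a Hadamard triple. Here $\ep_n=1/(2n^2)$, so RBC holds and $\mu$ is spectral.
Its support is unbounded, because $X\ge n$ on the event
$\{b_1=P_1,\dots,b_n=P_n\}$, which has positive probability.

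For $n\ge2$, $B_n$ is not a general consecutive set, since it contains $N_n-1$
and $\#B_n<N_n$. Fix $l\in(0,1)$ and let $n$ be large. An interval of length
less than $lN_n$ misses at least $n^2-1$ of the $2n^2$ digits, and
$[\frac l2N_n,(1-\frac l2)N_n]$ contains none. Thus no subsequence satisfies
PCC.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFL} L.-X. An, X. Fu and C.-K. Lai, \emph{On spectral Cantor--Moran
measures and a variant of Bourgain's sum of sine problem}, Adv. Math.
\textbf{349} (2019), 84--124.

\bibitem{DHL} D. E. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard
triples generate self-affine spectral measures}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 1439--1481.

\bibitem{DL} D. E. Dutkay and C.-K. Lai, \emph{Spectral measures generated by
arbitrary and random convolutions}, J. Math. Pures Appl. \textbf{107} (2017),
183--204.

\bibitem{Fug} B. Fuglede, \emph{Commuting self-adjoint partial differential
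operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974),
101--121.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces
in fractal $L^2$-spaces}, J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem{LW} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures},
J. Funct. Anal. \textbf{193} (2002), 409--420.

\bibitem{LMW1} W. Li, J. J. Miao and Z. Wang, \emph{Spectrality of random
convolutions generated by finitely many Hadamard triples}, arXiv:2203.11619.

\bibitem{LMW2} W. Li, J. J. Miao and Z. Wang, \emph{Spectrality of infinite
convolutions and random convolutions}, arXiv:2206.07342.

\bibitem{LLZ} J. Liu, Z.-Y. Lu and T. Zhou, \emph{The spectrality of
Cantor--Moran measure and Fuglede's conjecture}, arXiv:2305.12135.

\bibitem{MZ} J. J. Miao and H. Zhao, \emph{Existence and spectrality of
infinite convolutions generated by infinitely many admissible pairs},
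arXiv:2312.16863.

\bibitem{MZ2} J. J. Miao and H. Zhao, \emph{Existence, equivalence and
spectrality of infinite convolutions in $\R^d$}, arXiv:2506.06670.

\bibitem{MZ3} J. J. Miao and H. Zhao, \emph{Spectrality and eigen sets of
infinite convolutions and random measures generated by admissible pairs},
arXiv:2608.25018.

\bibitem{Str} R. S. Strichartz, \emph{Mock Fourier series and transforms
associated with certain Cantor measures}, J. Anal. Math. \textbf{81} (2000),
209--238.

\bibitem{NS} \emph{On the non-spectral conjecture for integral self-affine
measures}, preprint, arXiv:2612.16350.

\end{thebibliography}

\end{document}
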